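\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}

\title{Crossings and colorings without cliques:\\ the exact bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\cn}{cr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\maketitle

\begin{abstract}
Albertson's conjecture, recently proved by Sadhu, says that $K_r$ has the smallest crossing number among $r$-chromatic graphs. Albertson, Cranston, and Fox conjectured that forbidding $K_r$ raises this minimum by an amount cubic in $r$. We find the new minimum exactly for every $r\ge 19$. It is $\cn(K_{r+2})-\frac12(r+2)(r-3)$ when $r$ is even, and one less than this expression when $r$ is odd. The only critical graph attaining it is $K_{r+2}$ with the edges of a $5$-cycle removed. The main new tool is a lower bound on the crossing number of Eulerian graphs, which we combine with an inequality of Hungerl\"ander and with results of Gallai and of Kostochka and Stiebitz on critical graphs.
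\end{abstract}

\section{Introduction}

By the Four Color Theorem, a graph that needs five colors cannot be drawn in the plane without a crossing. It is natural to ask how many crossings are forced by $r$ colors. We write $\chi(G)$ for the chromatic number of $G$ and $\cn(G)$ for its {\it crossing number}, the least number of crossings in any drawing of $G$.
\smallskip

The first graphs to consider are the complete graphs. Harary and Hill \cite{HH} described drawings of $K_n$ with
$$H(n)=\frac14\floor{\frac n2}\floor{\frac{n-1}2}\floor{\frac{n-2}2}\floor{\frac{n-3}2}$$
crossings. In 2026, OpenAI \cite{O} proved that $\cn(K_n)=H(n)$; see Balko \cite{Ba} for an exposition. Hungerl\"ander \cite{Hu} extended the method to an inequality for all graphs. Sadhu used it to find the crossing number of $K_n$ minus a matching or a Hamiltonian cycle (see \cite[Section 1]{Hu}).
\smallskip

In 2007, Albertson conjectured that $\chi(G)\ge r$ implies $\cn(G)\ge\cn(K_r)$. This was proved for $r=6$ by Oporowski and Zhao \cite{OZ}, for $r\le 12$ by Albertson, Cranston, and Fox \cite{ACF}, for $r\le16$ by Bar\'at and T\'oth \cite{BT}, for $r\le18$ by Ackerman \cite{Ac}, for $r\le24$ by Cranston \cite{Cr}, and for $r\le 29$ by Cao and Mehat \cite{CM}. Sadhu \cite{Sa} proved it for all $r$, and Hungerl\"ander \cite{Hu} gave a second proof.
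\smallskip

For $8\le r\le 12$, the results of \cite{ACF} say more: an $r$-chromatic graph with no copy of $K_r$ needs strictly more crossings than $K_r$. This raises the problem of finding the least crossing number of such a graph. For $r=6$, Erman, Havet, Lidick\'y, and Pangr\'ac \cite{EHLP} showed that the answer is $5$. For large $r$, the following was proposed at the end of \cite{ACF}.

\begin{conj}[Albertson, Cranston, and Fox]\label{cubic}
If $\chi(G)=r$ and $K_r\not\subseteq G$, then $\cn(G)\ge\cn(K_r)+\Omega(r^3)$.
\end{conj}

Let $K_n\setminus C_5$ denote $K_n$ with the edges of a $5$-cycle removed. The graph $K_{r+2}\setminus C_5$ is $r$-chromatic and has no $K_r$, and it was offered in \cite{ACF} as the reason to expect no more than a cubic gap. We show that this graph is exactly extremal, and we compute its crossing number. Put
$$g(n)=\begin{cases}H(n)-\frac12n(n-5)&\text{if $n$ is even,}\\[2pt] H(n)-\frac12n(n-5)-1&\text{if $n$ is odd.}\end{cases}$$

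\begin{theorem}\label{main}
Let $r\ge19$. If $\chi(G)\ge r$ and $K_r\not\subseteq G$, then $\cn(G)\ge g(r+2)$. Equality holds for $K_{r+2}\setminus C_5$, and every graph for which equality holds contains $K_{r+2}\setminus C_5$.
\end{theorem}

\begin{theorem}\label{c5}
For every $n\ge5$ we have $\cn(K_n\setminus C_5)=g(n)$.
\end{theorem}

Since $g(r+2)-H(r)=\frac18r^3-\frac78r^2+O(r)$, Theorem~\ref{main} is the optimal form of Conjecture~\ref{cubic}. Its proof follows the plan of \cite{ACF}, which is to insert edge bounds for critical graphs into a crossing inequality. With Hungerl\"ander's inequality, this plan handles every critical graph except the extremal one. For $K_n\setminus C_5$ that inequality gives about $H(n)-\frac58n^2$, whereas the truth is about $H(n)-\frac12n^2$. Most of our work goes into closing this gap. The case $n=9$ of Theorem~\ref{c5} is contained in work of Kle\v{s}\v{c} \cite{Kl} on joins with cycles.
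\smallskip

Section~\ref{sec2} collects the facts that we need about critical graphs. In Section~\ref{sec3} we state Hungerl\"ander's inequality, prove a new inequality for Eulerian graphs, and apply it to complete graphs with a few triangles removed. We prove Theorem~\ref{c5} in Section~\ref{sec4} and Theorem~\ref{main} in Section~\ref{sec5}. Section~\ref{sec6} treats list coloring and discusses the values of $r$ that remain open.

\section{Critical graphs}\label{sec2}

We call a graph {\it $r$-critical} if it has chromatic number $r$ and each of its proper subgraphs is $(r-1)$-colorable. Every graph with $\chi\ge r$ has an $r$-critical subgraph. In this section $r\ge4$, and $G$ is an $r$-critical graph with $n$ vertices and $m$ edges.

The smallest critical graphs are listed in \cite[Lemma 1]{ACF}.

\begin{lemma}\label{small}
If $n\le r+2$, then $G$ is $K_r$ or $K_{r+2}\setminus C_5$.
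\end{lemma}

We use two lower bounds on $m$. The first is due to Gallai \cite{Ga} and the second to Kostochka and Stiebitz \cite{KS}. In each case the exceptional graphs are known completely (see \cite[Section 2]{BT}), and we record only the property of them that we need.

\begin{lemma}[Gallai]\label{gallai}
If $n=r+p$ with $2\le p\le r-2$, then
$$m\ge\frac{(r-1)n+p(r-p)-2}{2}=\binom n2-p^2-1.$$
If equality holds, then $G$ contains two copies of $K_{r-1}$ with exactly $r-p-1$ common vertices.
\end{lemma}

\begin{lemma}[Kostochka and Stiebitz]\label{ks}
If $G\ne K_r$ and $G$ does not contain two disjoint copies of $K_{r-1}$, then $m\ge\frac{r-1}2n+r-3$.
\end{lemma}

\section{Crossing inequalities}\label{sec3}

Hungerl\"ander \cite[Theorem 1]{Hu} proved that if $G$ has $n$ vertices and $m$ edges, then for every integer $d$ with $2\le d\le n$,
\begin{equation}\label{hung}
\cn(G)\ge\binom{d-1}2\left(m-dn+\binom{d+1}2\right).
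\end{equation}
The second factor equals $\binom{n-d}2$ minus the number of nonadjacent pairs of vertices. We will use \eqref{hung} in Section~\ref{sec5}. For Theorem~\ref{c5} we need a different inequality, and we begin with some notation.

In a drawing, edges are polygonal arcs that cross transversally, no three at one point. A drawing is {\it good} if adjacent edges do not cross and no two edges cross twice. Every drawing with the fewest crossings is good. The {\it faces} are the components of the complement of the drawing.

Fix a good drawing of a graph with edge set $E$, and orient each edge. Let $\mathcal X$ be the set of ordered pairs of crossing edges. For $(e,f)\in\mathcal X$, let $\iota(e,f)=1$ if $e$ crosses $f$ from right to left, and let $\iota(e,f)=-1$ otherwise. Let $E(v)$ be the set of edges at $v$. When a vertex $v$ is understood, $e_1,e_2,\ldots$ are these edges in counterclockwise order, starting anywhere.

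A {\it weighting} $z$ assigns a number $z(v,e)$ to each end of each edge so that $z(u,uv)=-z(v,uv)$. We write $z(e)$ for the value at the tail of $e$, and $z_i$ for $z(v,e_i)$. A weighting is a {\it flow} if $\sum_iz_i=0$ at every vertex. A flow is a linear combination of cycles, so it has a {\it winding function} $W$. This is the unique function on the faces that is $0$ on the unbounded face and is larger by $z(e)$ on the left of each edge $e$ than on its right. At a point of an edge that is not a vertex or a crossing, let $\overline W$ be the mean of the values of $W$ on the two sides. If $\phi_0$ is the face just before $e_1$ at $v$, then on $e_i$ near $v$ we have
\begin{equation}\label{mean}
\overline W=W(\phi_0)+\sum_{j<i}z_j+\frac{z_i}2=W(\phi_0)+\frac12\sum_j\sgn(i-j)z_j .
\end{equation}
From the tail of $e$ to its head, $\overline W$ increases by the sum of $\iota(e,f)z(f)$ over the edges $f$ that cross $e$. Multiply this relation by $y(e)$, where $y$ is a second flow, and sum over $e$. The terms $W(\phi_0)$ cancel, leaving
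\begin{equation}\label{pair}
\sum_{(e,f)\in\mathcal X}\iota(e,f)y(e)z(f)+\frac12\sum_v\sum_{i,j}\sgn(i-j)y_iz_j=0 .
\end{equation}

This is the cycle pairing of \cite{O}. The idea of using it to bound the dimension of a space of functions on pairs of edges also comes from \cite{O}, and winding functions are used for that purpose in \cite{Hu}. The new step in the next lemma is to control the error in the dimension count by an algebra of matrices. The space $P$ is what coding theorists call a Tanner code \cite{Ta}. We regard a member of $P\otimes P$ as a function on $E\times E$.

\begin{lemma}\label{euler}
Consider a good drawing, with $c$ crossings, of a graph in which each vertex $v$ has even degree $2h_v>0$. Let $\omega$ be a weighting that is nowhere zero. For each $v$, let $Q_v$ be a subspace of $\R^{E(v)}$ of dimension $h_v$. Let $P$ be the space of functions on $E$ whose restriction to each $E(v)$ lies in $Q_v$, and let $N=\dim P$. Suppose that
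\begin{enumerate}
\item[(i)] $\sum_i\omega_i\,a(e_i)b(e_i)=0$ for all $v$ and all $a,b\in Q_v$;
\item[(ii)] every nonzero member of $Q_v$ has fewer than $h_v$ zeros;
\item[(iii)] every member of $Q_v$ is the restriction of a member of $P$;
\item[(iv)] no nonzero $F\in P\otimes P$ vanishes on $\mathcal X$ and on all the sets $E(v)\times E(v)$.
\end{enumerate}
Then
$$c\ge N(N-1)-\sum_v\binom{h_v}2 .$$
\end{lemma}

The right side is the number of crossings in a drawing on the sphere formed by $N$ great circles, $h_v$ of which pass through $v$.

\begin{proof}
Choose a basis of $P$, and let $x_e\in\R^N$ be the column of values of the basis functions at $e$. These vectors span $\R^N$. By (ii), a member of $Q_v$ can take arbitrary values on any $h_v$ edges, so each $x_e$ is nonzero by (iii). We identify $P$ with $\R^N$ and $P\otimes P$ with the $N\times N$ matrices, so that $a(e)=x_e^\top a$ and $F(e,f)=x_e^\top Fx_f$.

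By (i), the matrices $\omega(v,e)x_ex_e^\top$ form a matrix-valued flow. Let $B_\phi$ be the value of its winding function on the face $\phi$, and put
$$\Lambda_\phi=\{(a,B_\phi a):a\in\R^N\}\subseteq\R^{2N}.$$
Let $\mathcal A$ be the algebra of $2N\times2N$ matrices that map each $\Lambda_\phi$ into itself. Since $B_\phi=0$ on the unbounded face, $\mathcal A$ consists of the matrices
\begin{equation}\label{block}
M=\begin{pmatrix}T&F\\0&T'\end{pmatrix}\quad\text{with}\quad B_\phi T+B_\phi FB_\phi-T'B_\phi=0\text{ for all }\phi .
\end{equation}
We will show that
$$2N\ \ge\ \dim\mathcal A\ \ge\ 2N^2+|E|-2c-\sum_vh_v^2 .$$
Since $|E|=\sum_vh_v$, this proves the lemma.
\smallskip

{\bf The upper bound.} In the coordinate $a$, a matrix $M\in\mathcal A$ acts on $\Lambda_\phi$ as $T+FB_\phi$. Suppose that $\phi$ and $\phi'$ lie on the two sides of a piece of the edge $e$. Then $\Lambda_\phi\cap\Lambda_{\phi'}$ is the hyperplane $x_e^\top a=0$ of $\Lambda_\phi$, and $M$ preserves it. Hence
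$$x_e^\top(T+FB_\phi)=\mu_{e,\phi}(M)\,x_e^\top$$
for some number $\mu_{e,\phi}(M)$, and each $\mu_{e,\phi}$ is an algebra homomorphism from $\mathcal A$ to $\R$. We claim that if all of these numbers are zero, then $M=0$.

So assume that $x_e^\top(T+FB_\phi)=0$ whenever $\phi$ borders $e$. Comparing the two sides of $e$ gives $F(e,e)=0$. If $f$ crosses $e$, then comparing the two faces on one side of $e$ at the crossing gives $F(e,f)=0$.

Now fix a vertex $v$, let $h=h_v$, and read indices modulo $2h$. For $b\in P$, our assumption for the face just after $e_i$ gives
$$\sum_{1\le j<i}\omega_jF(e_i,e_j)b(e_j)=-x_{e_i}^\top(T+FB_{\phi_0})b\qquad(1\le i\le 2h).$$
As a function of $e_i$, the right side lies in $Q_v$. By (i) and (iii),
\begin{equation}\label{local}
\sum_{1\le j<i\le 2h}\omega_i\omega_j\,a(e_i)F(e_i,e_j)b(e_j)=0\qquad\text{for all }a,b\in Q_v,
\end{equation}
wherever the numbering starts. We show by induction on $\delta$ that $F(e_{j+\delta},e_j)=0$ for $0\le\delta<h$ and all $j$. We have done the case $\delta=0$. For $\delta\ge1$, renumber so that $j+\delta=h+1$. By (ii) we can choose $a$ to be nonzero exactly on $e_1,\ldots,e_{h+1}$, and $b$ to be nonzero exactly on $e_j,\ldots,e_{j+h}$. By induction, the only term left in \eqref{local} is a nonzero multiple of $F(e_{h+1},e_j)$, so this value is zero too. Thus the restriction of $F(\cdot,e_j)$ to $E(v)$ has $h$ zeros, and by (ii) it vanishes.

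Now (iv) gives $F=0$. Then $x_e^\top T=0$ for all $e$, so $T=0$. By \eqref{block} we have $T'B_\phi=0$ for all $\phi$, so $T'x_e=0$ for all $e$, and $T'=0$. This proves the claim.

By the claim, $\mathcal A$ is isomorphic to an algebra of real functions on a finite set that contains the constants. Such an algebra has a basis consisting of the indicator functions of the blocks of a partition. So $\mathcal A$ has a basis of nonzero projections of $\R^{2N}$ whose pairwise products are zero. There are at most $2N$ of these.
\smallskip

{\bf The lower bound.} Let $L=\R^{\mathcal X}\oplus\bigoplus_v(Q_v\otimes Q_v)$, a space of dimension $2c+\sum_vh_v^2$. By (iv), restriction embeds $P\otimes P$ in $L$. For $F\in P\otimes P$ and $\lambda\in\R^E$, define a linear functional $\Theta(F,\lambda)$ on $L$ by
\begin{multline*}
U\longmapsto\sum_{(e,f)\in\mathcal X}\iota(e,f)\omega(e)\omega(f)F(e,f)U(e,f)\\
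+\sum_v\Big(\frac12\sum_{i,j}\sgn(i-j)\omega_i\omega_jF(e_i,e_j)U_v(e_i,e_j)-\sum_i\omega_i\lambda(e_i)U_v(e_i,e_i)\Big).
\end{multline*}
This functional vanishes on $P\otimes P$. Indeed, the terms with $\lambda$ cancel between the two ends of each edge. For $F=a\otimes b$ and $U=a'\otimes b'$, the other terms are the left side of \eqref{pair} for the flows $\omega aa'$ and $\omega bb'$. So the linear map $\Theta$ has rank at most $\dim L-N^2$, and
$$\dim\ker\Theta\ge 2N^2+|E|-2c-\sum_vh_v^2 .$$

It remains to embed $\ker\Theta$ in $\mathcal A$. Let $(F,\lambda)\in\ker\Theta$. Then $F$ vanishes on $\mathcal X$, and for all $v$ and all $a,b\in Q_v$,
\begin{equation}\label{star}
\frac12\sum_{i,j}\sgn(i-j)\omega_i\omega_j\,a(e_i)F(e_i,e_j)b(e_j)=\sum_i\omega_i\lambda(e_i)a(e_i)b(e_i).
\end{equation}
Let $\overline B$ be the mean of $B_\phi$ over the two sides of a point of $e$. At a crossing with $f$ it changes by a multiple of $x_fx_f^\top$. Since $F(e,f)=F(f,e)=0$, the vectors $x_e^\top F\overline B$ and $\overline BFx_e$ are constant along $e$. For $b\in P$, consider the function
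$$e\longmapsto\lambda(e)b(e)-x_e^\top F\overline Bb .$$
By \eqref{mean}, its value on the edge $e_i$ at $v$ is
$$-x_{e_i}^\top FB_{\phi_0}b+\Big(\lambda(e_i)b(e_i)-\frac12\sum_j\sgn(i-j)\omega_jF(e_i,e_j)b(e_j)\Big).$$
The first term defines a member of $Q_v$. By \eqref{star}, the second is orthogonal to $Q_v$ under the form in (i). That form is nondegenerate and $Q_v$ has half the dimension of $\R^{E(v)}$, so $Q_v$ is its own orthogonal complement. Hence our function lies in $P$. In the same way, \eqref{star} shows that $e\mapsto\lambda(e)a(e)+a^\top\overline BFx_e$ lies in $P$ for each $a\in P$. So there are unique matrices $T$ and $T'$ such that, for all $e$,
\begin{equation}\label{TT}
x_e^\top T=\lambda(e)x_e^\top-x_e^\top F\overline B,\qquad T'x_e=\lambda(e)x_e+\overline BFx_e .
\end{equation}
When we cross $e$ from right to left, $B_\phi T+B_\phi FB_\phi-T'B_\phi$ increases by
$$\omega(e)\Big(x_e\big(x_e^\top T+x_e^\top F\overline B\big)+\big(\overline BFx_e-T'x_e\big)x_e^\top\Big),$$
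which is zero by \eqref{TT}. The expression vanishes on the unbounded face, so \eqref{block} holds. The resulting map $(F,\lambda)\mapsto M$ is linear. It is injective because $M$ determines $F$, and then \eqref{TT} determines $\lambda$.
\end{proof}

We apply Lemma~\ref{euler} to three families of graphs. For $k\in\{1,2,3\}$, let $G_k(n)$ be obtained from the complete graph on $\{1,\ldots,n\}$ by removing the edges of the first $k$ of the triangles $123$, $145$, $246$. We will represent vertices by lines and edges by their intersection points. The three lines of a removed triangle will be concurrent, so that its three edges cost only one dimension of $P$.

\begin{proposition}\label{triangles}
If $n=2h+1\ge7$ and $k\in\{1,2,3\}$, then
$$\cn(G_k(n))\ge H(n)-k(h-1)^2+\binom k2 .$$
\end{proposition}
\begin{proof}
Fix a drawing of $G=G_k(n)$ with the fewest crossings. If $v$ lies in $\tau_v$ removed triangles, then its degree is $2h_v$, where $h_v=h-\tau_v\ge1$.
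\smallskip

{\bf The lines.} We work in an auxiliary plane with coordinates $X,Y$, and we identify a linear polynomial with the line on which it vanishes. Put
$$\ell_1=Y-\tfrac23X,\qquad\ell_2=Y-\tfrac34X,\qquad\ell_v=Y-t_vX+t_v^2\quad(v\ge3).$$
Let $t_1=\frac23$ and $t_2=\frac34$, so that $t_v$ is always the slope of $\ell_v$. For $v\ge3$ the line $\ell_v$ is tangent to the parabola $4Y=X^2$, and we call both $v$ and $\ell_v$ {\it tangent}. There are $2h-1$ tangent lines. Two of them meet at $(t_u+t_v,t_ut_v)$, and no three are concurrent.

Set $t_v=v-3$ for each tangent vertex in a removed triangle. Choose the other $t_v$ one at a time, so that each new line has a new slope and avoids all earlier intersection points. The concurrent triples of lines are then exactly the removed triangles. They meet at the first $k$ of the points $(0,0)$, $(3,2)$, $(4,3)$, which we call the {\it triple points}. These three points are not collinear. We identify each pair $uv$ with the point $\ell_u\cap\ell_v$.

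For a set $A$ of vertices and an edge $uv$ of $G[A]$, let
$$\omega_A(u,uv)=\Big((t_u-t_v)\prod_{w\in A\setminus\{u,v\}}\ell_w(uv)\Big)^{-1},$$
and let $\omega_A$ be zero on all other edges. This is a weighting. Suppose that a polynomial $\psi(X,Y)$ of degree at most $|A|-3$ vanishes at each nonadjacent pair in $A$, and vanishes to second order where three lines of $A$ meet. Then
\begin{equation}\label{flow}
\omega_A\psi\ \text{ is a flow.}
\end{equation}
To see this, let $u\in A$ and restrict $\psi/\prod_{w\in A\setminus\{u\}}\ell_w$ to $\ell_u$. We get a rational function of $X$ that is $O(X^{-2})$ at infinity, so its residues sum to zero. Its only possible poles are the edges $uv$ of $G[A]$, and its residue at $uv$ is $\omega_A(u,uv)\psi(uv)$.
\smallskip

{\bf Conditions (i), (ii), (iii).} Let $\omega=\omega_{V(G)}$. Let $Q_v$ consist of the polynomials of degree at most $h-1$ on $\ell_v$ that vanish at its $\tau_v$ triple points. A nonzero member has fewer than $h_v$ other zeros. So we may regard $Q_v$ as a subspace of $\R^{E(v)}$ of dimension $h_v$, and (ii) holds.

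Let $\Pi$ be the space of polynomials in $X,Y$ of degree at most $h-1$ that vanish at all triple points. Any $a(X)\in Q_v$ extends to a member $a+\ell_v\psi$ of $\Pi$, where $\psi$ has degree at most $1$ and is chosen to make the sum vanish at the triple points off $\ell_v$. This gives (iii). Applying \eqref{flow} to a product of two members of $\Pi$ gives (i).

We check that evaluation on the edges identifies $\Pi$ with $P$. A member of $P$ gives a polynomial $a_v\in Q_v$ on each line, and these agree at all intersection points. Fix $h+1$ tangent lines. For each of their $\binom{h+1}2$ intersection points, the product of the $h-1$ lines that miss it vanishes at all the others. So a unique polynomial $\psi$ of degree at most $h-1$ takes the given values at these points. Every line $\ell_v$ meets the fixed lines other than itself in at least $h$ distinct points. Hence $\psi$ agrees with $a_v$, first on the fixed lines and then on all the rest. Thus $P=\Pi$ and $N=\binom{h+1}2-k$.
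\smallskip

{\bf Condition (iv).} This step adapts the division argument of \cite{O}. Suppose that a nonzero $F\in\Pi\otimes\Pi$ vanishes on $\mathcal X$ and on each $E(v)\times E(v)$, and hence on each $\ell_v\times\ell_v$. Write its two arguments as $(\xi+\eta,\xi\eta)$ and $(\xi'+\eta',\xi'\eta')$. Then $F(\xi,\eta;\xi',\eta')$ is symmetric in each pair of variables and has degree at most $h-1$ in each variable. A tangent line $\ell_v$ is parametrized by setting $\xi=t_v$. The polynomial $F(\xi,\eta;\xi,\eta')$ has degree at most $2h-2$ in $\xi$ and vanishes for $2h-1$ values of $\xi$, so it is zero. By symmetry, $F$ is divisible by
$$R=(\xi-\xi')(\xi-\eta')(\eta-\xi')(\eta-\eta').$$
Write $F=R^sF_1$, where $s\ge1$ and $R$ does not divide $F_1$. Then $F_1$ is a polynomial of degree at most $h-3$ in each of two points. Let $G'$ be the subgraph induced by the tangent vertices. Since $R$ is nonzero on disjoint edges of $G'$, the polynomial $F_1$ vanishes on the crossing pairs of $G'$. Since $R$ does not vanish identically when one argument is fixed, $F_1$ also vanishes whenever one of its arguments is a triple point. We will show that $F_1$ vanishes on $\ell_w\times\ell_w$ for each tangent vertex $w$. As before, this implies that $R$ divides $F_1$, a contradiction.

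List the other tangent vertices as $u_1,\ldots,u_{2h-2}$ in the cyclic order of the edges at $w$, inserting the nonneighbors of $w$ anywhere. We show by induction on $\delta$ that $F_1(wu_{j+\delta},wu_j)=0$ for $1\le\delta\le h-2$ and all $j$, with indices read cyclically. Renumber so that $j+\delta=h$, and put
$$A=\{w,u_1,\ldots,u_h\},\qquad A'=\{w,u_j,u_h,u_{h+1},\ldots,u_{2h-2}\}.$$
Both sets have $h+1$ elements, and $A\cap A'=\{w,u_j,u_h\}$. Let $\Phi(e,f)$ be $F_1(e,f)$ times the signed area of the triangle whose corners are the points $e$, $f$, and $u_ju_h$. Then $\Phi$ is a sum of products $\psi(e)\psi'(f)$ of polynomials of degree at most $h-2$ that vanish at the triple points. By \eqref{flow}, $\omega_A\psi$ and $\omega_{A'}\psi'$ are flows. Apply \eqref{pair} to each such pair of flows and add the results.

The crossings contribute nothing, because $F_1$ vanishes there. The vertices $u_j$ and $u_h$ contribute nothing, because the area is zero there. Only $w$ remains, and we obtain
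$$\sum_{u_i\in A,\ u_{i'}\in A'}\sgn(i-i')\,\alpha_i\alpha'_{i'}\,\Phi(wu_i,wu_{i'})=0$$
for certain nonzero numbers $\alpha_i,\alpha'_{i'}$. (For a nonneighbor of $w$ we may use any nonzero number, since the corresponding values of $\Phi$ are zero.) The same sum without the signs is zero by the flow condition at $w$, and the terms with $i=i'$ are zero. So the terms with $i>i'$ sum to zero. All of them have $i'=j$, and by induction all vanish except possibly the one with $i=h$. The points $wu_h$, $wu_j$, $u_ju_h$ are not collinear, so $F_1(wu_h,wu_j)=0$. This completes the induction.

Thus $F_1(\cdot,wu_j)$ has $h-2$ zeros on $\ell_w$, and so it vanishes on $\ell_w$. As this holds for all $j$, the polynomial $F_1$ vanishes on $\ell_w\times\ell_w$. This proves (iv).
\smallskip

{\bf The count.} There are $\binom k2$ vertices with $\tau_v=2$, and $\sum_v\tau_v=3k$. Therefore
$$\sum_v\binom{h_v}2=(2h+1)\binom h2-3k(h-1)+\binom k2 .$$
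With $N=\binom{h+1}2-k$, Lemma~\ref{euler} gives $\cn(G)\ge\binom h2^2-k(h-1)^2+\binom k2$. Finally, $\binom h2^2=H(2h+1)$.
\end{proof}

\section{The crossing number of $K_n\setminus C_5$}\label{sec4}

The complement of a $5$-cycle is a $5$-cycle, so $K_n\setminus C_5$ is the join of $K_{n-5}$ and $C_5$. For $n=5,6$ this graph is planar and $g(n)=0$. The next two propositions prove Theorem~\ref{c5} for $n\ge7$.

\begin{proposition}\label{upper}
If $n\ge7$, then $\cn(K_n\setminus C_5)\le g(n)$.
\end{proposition}
\begin{proof}
Let $h=\lceil n/2\rceil$. We start from the cylindrical drawing of $K_{2h}$ \cite{HH}. Place $x_1,\ldots,x_h$ in order around the bottom rim of a cylinder and $y_1,\ldots,y_h$ directly above them on the top rim, with indices read modulo $h$. Join vertices on the same rim by chords of its lid. For $0\le s\le h-1$, join $x_i$ to $y_{i+s}$ by the helix that unrolls to the segment from $(i,0)$ to $(i+s,1)$. For $s'\ne s$, this helix crosses $|s-s'|-1$ of the helices with parameter $s'$. So it has $\binom s2+\binom{h-1-s}2$ crossings, and the whole drawing has $h\binom h3+2\binom h4=H(2h)$.

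Remove the cycle $x_1y_1x_2y_2x_3$. Each of its four helices has $s\in\{0,h-1\}$, and so has $\binom{h-1}2$ crossings. The chord $x_1x_3$ has $h-3$ crossings. The only two edges of the cycle that cross each other are $x_1y_1$ and $x_3y_2$. The number of crossings removed is thus
$$4\binom{h-1}2+(h-3)-1=2h^2-5h .$$
If $n=2h$, this equals $\frac12n(n-5)$, as required.

If $n=2h-1$, first delete $y_h$. By symmetry, the edges at $y_h$ take part in a fraction $4/(2h)$ of the crossings, so $H(2h)(h-2)/h=H(n)$ crossings remain. The edges $x_1y_1$, $x_2y_2$, $x_2y_1$, $x_3y_2$ cross $0$, $1$, $h-2$, $h-3$ edges at $y_h$, respectively. So removing the cycle now saves $2h^2-5h-(2h-4)=\frac12n(n-5)+1$ crossings.
\end{proof}

\begin{proposition}\label{lower}
If $n\ge7$, then $\cn(K_n\setminus C_5)\ge g(n)$.
\end{proposition}
\begin{proof}
Let $D$ be a drawing of the join of $K_{n-5}$ and a cycle $C=v_0v_1v_2v_3v_4$ with the least possible number $c$ of crossings. If two edges of $C$ crossed, we could reconnect their halves at the crossing to get another $5$-cycle on the same vertices. This would give a drawing of an isomorphic graph with fewer crossings. So $C$ is a simple closed curve.

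Call the edges between $C$ and $K_{n-5}$ {\it spokes}, and let $j=\floor{(n-5)/2}$. At each $v_i$ there is a side of $C$ on which at most $j$ spokes leave $v_i$. We call it the {\it light side} at $v_i$.
\smallskip

{\bf Case 1:} $n=2j+5$. Replace the edges $v_2v_3$ and $v_3v_4$ by an edge $v_2v_4$ that follows them and passes $v_3$ on its light side. This adds at most $j$ crossings. The nonadjacent pairs now form the triangles $v_0v_2v_3$ and $v_1v_3v_4$, so we have drawn $G_2(n)$. By Proposition~\ref{triangles} with $h=j+2$,
$$c\ge H(n)-2(j+1)^2+1-j=H(n)-j(2j+5)-1=g(n).$$

{\bf Case 2:} $n=2j+6$. We make two new drawings from $D$.

To get $D^-$, delete $v_4$. Then replace $v_2v_3$ by an edge $v_1v_3$ that runs beside $v_1v_2$, passes $v_2$ on its light side, and follows the old edge $v_2v_3$. The nonadjacent pairs form the triangle $v_0v_2v_3$, so $D^-$ is a drawing of $G_1(n-1)$.

To get $D^+$, delete the edge $v_1v_2$ and double the vertex $v_4$ in the standard way. That is, replace it by two nearby vertices $v_4,v_4'$ joined by a short uncrossed edge, and replace each of its $2j+3$ edges by two parallel copies. Let $j+1$ consecutive pairs of copies leave on one side of the short edge, and the other $j+2$ pairs on the other side. This creates $\binom{j+1}2+\binom{j+2}2=(j+1)^2$ crossings near $v_4$. Name the two new vertices so that, of the two parallel edges that arrive at $v_3$, the edge $v_4v_3$ is on the light side. Replace $v_4v_3$ and $v_3v_2$ by an edge $v_4v_2$ that follows them and passes $v_3$ on that side. The edges among the six vertices are now
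$$v_0v_4,\quad v_0v_4',\quad v_4v_4',\quad v_0v_1,\quad v_4v_2,\quad v_4'v_3 .$$
The nonadjacent pairs form the triangles $v_0v_2v_3$, $v_1v_3v_4$, and $v_1v_2v_4'$, so $D^+$ is a drawing of $G_3(n+1)$.

Each edge of $D$ at $v_4$ is used twice in $D^+$ and not at all in $D^-$. The edge $v_1v_2$ is used twice in $D^-$ and not at all in $D^+$. Every other edge is used once in each. No two edges at $v_4$ cross in $D$, so each crossing of $D$ gives at most two crossings in $D^-$ and $D^+$ together. There are at most $(j+1)^2+2j$ other crossings. By Proposition~\ref{triangles},
$$2c+(j+1)^2+2j\ge\big(H(n-1)-(j+1)^2\big)+\big(H(n+1)-3(j+2)^2+3\big).$$
Since $H(n-1)+H(n+1)=2H(n)+(j+2)^2$, this simplifies to
$$2c\ge2H(n)-4j^2-14j-7=2g(n)-1 .$$
As $c$ and $g(n)$ are integers, $c\ge g(n)$.
\end{proof}

\section{The exact bound for $r\ge19$}\label{sec5}

A graph as in Theorem~\ref{main} has an $r$-critical subgraph other than $K_r$. By Lemma~\ref{small}, this subgraph is $K_{r+2}\setminus C_5$ or has at least $r+3$ vertices. So Theorem~\ref{main} follows from Theorem~\ref{c5} and the next proposition.

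\begin{proposition}\label{large}
If $r\ge19$ and $G$ is $r$-critical with $n\ge r+3$ vertices, then $\cn(G)>g(r+2)$.
\end{proposition}
\begin{proof}
Let $G$ have $m$ edges, let $p=n-r$, and write $s_d=m-dn+\binom{d+1}2$. If $p\le r-2$, then Lemma~\ref{gallai} gives $s_d\ge\sigma_d(p)$, where
$$\sigma_d(p)=\binom{r+p-d}2-p^2-1=\binom{r-d}2-1+\frac{p(2r-2d-1-p)}2 .$$
The function $\sigma_d$ is strictly concave, and $\sigma_d(p)=\sigma_d(2r-2d-1-p)$. We also note that $g(r+2)<H(r+2)<r^4/64$.
\smallskip

{\bf Case 1:} $G$ contains two edge-disjoint copies of $K_{r-1}$. Then
$$\cn(G)\ge2H(r-1)\ge\frac{(r-1)(r-3)^2(r-5)}{32}.$$
For $r=19$ this is $2016>1856=g(21)$. For $r=20$ it exceeds $r^4/64$, and its ratio to $r^4$ increases with $r$.
\smallskip

{\bf Case 2:} $3\le p\le r-8$. Take $d=\floor{r/2}+2$. Then $3\le p\le2r-2d-4$, so $s_d\ge\sigma_d(3)$. By \eqref{hung},
$$\cn(G)\ge\binom{d-1}2\left(\binom{r+3-d}2-10\right)=H(r+2)+\binom{d-1}2\left(\left\lceil\frac r2\right\rceil-10\right).$$
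This is at least $H(r+2)$, since $r\ge19$.
\smallskip

{\bf Case 3:} $p\ge r-7$, and Case 1 does not apply. Take $d=\lceil2r/5\rceil$, so that $8\le d<(r-1)/2$. We claim that $s_d>\sigma_d(r-2)$. If $p<r-2$, this follows from strict concavity, because $\sigma_d(r-2d+1)=\sigma_d(r-2)$ and $p>r-2d+1$. If $p=r-2$, it holds because equality in Lemma~\ref{gallai} would put us in Case 1. If $p>r-2$, then Lemma~\ref{ks} gives
$$s_d\ge\left(\frac{r-1}2-d\right)n+r-3+\binom{d+1}2 .$$
The right side is strictly increasing in $n$ and equals $\sigma_d(r-2)$ when $n=2r-2$. This proves the claim.

Thus $s_d\ge\sigma_d(r-2)+1$, and \eqref{hung} gives $\cn(G)\ge\beta(r)$, where
$$\beta(r)=\binom{d-1}2\left((r-1)(r-2d)+\binom{d+1}2-1\right).$$
The following tables settle $19\le r\le28$.
$$
\begin{array}{c|c|c|c}
r&d&\beta(r)&g(r+2)\\\hline
19&8&1869&1856\\
20&8&2331&2288\\
21&9&2912&2817\\
22&9&3584&3402\\
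23&10&4320&4105
\end{array}
\qquad\qquad
\begin{array}{c|c|c|c}
r&d&\beta(r)&\lceil r^4/64\rceil\\\hline
24&10&5256&5184\\
25&10&6264&6104\\
26&11&7425&7141\\
27&11&8775&8304\\
28&12&10175&9604
\end{array}
$$
For larger $r$, let $i=5d-2r$. This number lies in $\{0,\ldots,4\}$ and depends only on $r$ modulo $5$. We have
$$\frac{2500\,\beta(r)}{r^4}=\left(2-\frac{5-i}r\right)\left(2-\frac{10-i}r\right)\left(14-\frac{16i}r+\frac{i^2+25i-50}{r^2}\right).$$
For fixed $i$ and $r\ge24$, each factor is positive and increasing in $r$. The second table covers all five residues, so $\beta(r)>r^4/64$ for every $r\ge24$.
\end{proof}

\section{Concluding remarks}\label{sec6}

When $r$ is large, the same exact bound holds under the weaker hypothesis that $G$ is not $(r-1)$-choosable.

\begin{proposition}
For all sufficiently large $r$, Theorem~\ref{main} remains true with the list chromatic number in place of $\chi$.
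\end{proposition}
\begin{proof}
Let $G'$ be a minimal subgraph of $G$ that is not $(r-1)$-choosable, and let $n$ be its number of vertices. Its minimum degree is at least $r-1$. Noel, Reed, and Wu \cite{NRW} proved that a $k$-colorable graph with at most $2k+1$ vertices is $k$-choosable. So if $n\le2r-1$, then $\chi(G')\ge r$ and Theorem~\ref{main} applies. If $n\ge2r$, then \eqref{hung} with $d=\lceil2r/5\rceil$ gives
$$\cn(G')\ge\binom{d-1}2\left(r(r-1-2d)+\binom{d+1}2\right)=\left(\frac{14}{625}+o(1)\right)r^4 .$$
For large $r$ this exceeds $r^4/64$, and hence exceeds $g(r+2)$.
\end{proof}

Some restriction on $r$ is needed in Theorem~\ref{main}. For $r=6$ the minimum is $5$ by \cite{EHLP}, whereas $g(8)=6$. We have not decided whether the theorem holds for $7\le r\le18$. Theorem~\ref{c5} covers these values, so the minimum is at most $g(r+2)$; for $r=7,\ldots,12$ this is $17$, $35$, $66$, $108$, $172$, $252$. The main obstacle to a matching lower bound is the class of sparse $r$-critical graphs with about $2r$ or more vertices. For example, when $r=18$ and $n=36$, Lemma~\ref{ks} and \eqref{hung} guarantee $1455$ crossings, while $g(20)=1470$.

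\end{document}
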